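\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\YD}{{}_{\kk G}^{\kk G}\mathcal{YD}^{\Phi}}
\newcommand{\VG}{\operatorname{Vec}_\Gamma^\chi}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\comod}{comod}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Quasi-quantum groups over abelian groups of odd order]
{On the generation of finite quasi-quantum groups\\ over abelian groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

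\begin{abstract}
We give a short proof of the theorem of Huang, Yang and Zhang that a pointed finite tensor category over an abelian group of odd order is tensor generated by objects of length $2$. We also recover their classification of the coradically graded categories of this kind, and their finiteness criterion for the Nichols algebra of a simple twisted Yetter-Drinfeld module. The proof uses neither Angiono's generation theorem nor the classification of arithmetic root systems in any rank. Its main tool is a linear identity for the average degree of a finite-dimensional Nichols algebra.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the generation and classification problems for pointed finite tensor categories over finite abelian groups. The ground field $\kk$ is algebraically closed and has characteristic zero.

Etingof, Gelaki, Nikshych and Ostrik conjectured that every pointed finite tensor category is tensor generated by objects of length $2$ \cite[Conjecture 5.11.10]{EGNO}. This extends a conjecture of Andruskiewitsch and Schneider on pointed Hopf algebras \cite{AS1}. Huang, Yang and Zhang \cite{HYZ} proved it when the simple objects form an abelian group of odd order, and classified the coradically graded categories in that case. Their starting point was to determine, over any finite abelian group, the nondiagonal simple twisted Yetter-Drinfeld modules whose Nichols algebra is finite-dimensional.

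The known proofs rest on long classifications. The argument of \cite{HYZ} is a reduction to \cite{HLYY}, where explicit representatives of $3$-cocycles are used to reach ordinary Nichols algebras of diagonal type. Generation in degree one for these is Angiono's theorem \cite{A}. It was proved by finding defining relations for the algebras in Heckenberger's classification \cite{H2} and examining the relations one by one. The extension to all abelian groups in \cite{HLYY2} builds on the same results. The work closest to ours is the proof of Angiono's theorem by Heckenberger and Schneider \cite[Chapter 15]{HS2}. They reflect pre-Nichols algebras, so that only the quantum Serre relations have to be examined. For that examination they need the classification in rank two and a further analysis in rank three.

Our aim is to prove the three results of \cite{HYZ} named above with no classification at all. Let $B$ be a finite-dimensional Nichols algebra of diagonal type with generators $x_1,\dots,x_n$, and let $\mu_i$ be the average degree in $x_i$ of a homogeneous basis of $B$. The reflection at $i$ only translates the character of $B$. It therefore replaces $\mu_i$ by the number $\mu_i'$ given by
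\[
\mu_i+\mu_i'=N_i-1+\sum_{j\neq i}m_{ij}\mu_j,
\]
where $N_i$ is the nilpotency order of $x_i$ and the $-m_{ij}$ are the Cartan integers. The restriction on simple modules follows by summing over $i$. In odd order the identity also gives $m_{ij}m_{ji}\le 3$. A symmetry and a parity argument then leave just two ways for a quantum Serre relation to fail, and each is excluded in a few lines.

Several ideas come from earlier work. Reflections go back to \cite{H1}, and we construct them as in \cite{HS1,BLS}. The reduction to Serre relations follows the strategy of \cite{HS2}. Treating a nonzero Serre element as an extra generator is a device of Andruskiewitsch and Schneider \cite{AS3}. The extremal choice in Lemma \ref{ranktwo} is akin to the theorem of Heckenberger and Vendramin that a connected indecomposable finite Cartan graph has a point of finite type \cite[Theorem 4.2]{HV}. Our contribution is the use of the average degree and the resulting direct proof of the Serre relations. All the steps just mentioned are proved below. They rely on the general structure theory recalled in Section 2, none of which is a finiteness criterion or a generation theorem.

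Section 2 fixes notation and states the quoted facts. Section 3 treats reflections and the average degree, and ends with the criterion for simple modules. The generation and classification theorems are proved in Section 4. Section 5 comments on even order.

\section{Preliminaries}

This section collects the standard material that we use. From now on $G$ is a finite abelian group and $\Phi$ is a normalized $3$-cocycle on $G$.

\subsection{Twisted Yetter-Drinfeld modules and bosonization}\label{ss:yd}
Put
\[
\widetilde\Phi_g(e,f)=\frac{\Phi(g,e,f)\Phi(e,f,g)}{\Phi(e,g,f)}.
\]
An object of the semisimple braided category $\YD$ is a space $V=\bigoplus_{g\in G}V_g$ with a projective action of $G$ on each $V_g$ such that $e\triangleright(f\triangleright v)=\widetilde\Phi_g(e,f)\,(ef)\triangleright v$. The associator is given by $\Phi$, and the braiding is $u\otimes v\mapsto (g\triangleright v)\otimes u$ for $u$ of degree $g$. On a $1$-dimensional object of degree $g$ the action is a function $G\to\kk^*$, called a \emph{quasi-character} associated to $\widetilde\Phi_g$. A direct sum of $1$-dimensional objects is called \emph{diagonal}. Cohomologous cocycles give braided equivalent categories, and the equivalence keeps the underlying $G$-graded spaces.

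A pointed finite tensor category $\mathcal C$ is equivalent to $\comod(M)$ for a finite-dimensional pointed coquasi-Hopf algebra $M$ \cite{EO}. Let $M_0\subset M_1\subset\cdots$ be the coradical filtration. If the group $G(\mathcal C)$ of simple objects is $G$, then $M_0=(\kk G,\Phi)$ for some $\Phi$. Moreover
\begin{equation}\label{boson}
\gr M\cong R\#\kk G,
\end{equation}
where $R=\bigoplus_{d\ge0}R[d]$ is a graded Hopf algebra in $\YD$ with $R[0]=\kk$ and with $R[1]$ as its space of primitive elements \cite{AP,HY}. We call such an $R$ \emph{connected coradically graded}. The category $\mathcal C$ is called coradically graded if $M$ can be chosen with $M\cong\gr M$.

\subsection{Nichols and pre-Nichols algebras}\label{ss:nichols}
The tensor algebra $T(V)$ is a graded braided Hopf algebra in which $V$ is primitive. A \emph{pre-Nichols algebra of $V$} is a quotient of $T(V)$ by a graded Hopf ideal contained in degrees $\geq2$. The \emph{Nichols algebra} $B(V)$ is the quotient by the kernel of the quantum symmetrizer. It is a quotient of every pre-Nichols algebra of $V$, and it is the only one with no nonzero primitive elements in degrees $\ge2$. The component $B(V)[d]\to B(V)[d-1]\otimes V$ of its coproduct is injective for $d\geq 1$, and $B(U)\subset B(V)$ for $U\subset V$. See \cite{AS2,HS2}.

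\subsection{Hopf algebras graded by a lattice}
Let $\chi$ be a bicharacter of $\Gamma=\Z^n$. We write $\VG$ for the category of $\Gamma$-graded spaces with trivial associator and braiding $u\otimes v\mapsto\chi(\deg u,\deg v)\,v\otimes u$. A finite-dimensional object $X$ has the character $\ch X=\sum_\gamma(\dim X_\gamma)e^\gamma$. We need three general facts.

\begin{itemize}
\item[(F1)] (Joyal and Street \cite[Section 3]{JS}.) Consider a semisimple braided category whose simple objects $L_\gamma$ are invertible and form the group $\Gamma$. Up to a degree-preserving braided equivalence, it is determined by the quadratic form sending $\gamma$ to the scalar by which the braiding acts on $L_\gamma\otimes L_\gamma$. For $\VG$ this form is $\chi(\gamma,\gamma)$.

\item[(F2)] (Radford's projection theorem and duality \cite[Section 3]{BLS}; see also \cite{HS1}.) Let $R$ be a finite-dimensional Hopf algebra in $\VG$ with a Hopf algebra projection $\pi$ onto a Hopf subalgebra $A$. Then $K=\{u\in R\mid(\id\otimes\pi)\Delta(u)=u\otimes1\}$, with the adjoint action and the coaction $(\pi\otimes\id)\Delta$, is a Hopf algebra in ${}^A_A\mathcal{YD}(\VG)$, and multiplication gives $K\#A\cong R$. If $A^*$ is the dual Hopf algebra in $\VG$, there is a braided monoidal equivalence
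\[
\Omega\colon{}^A_A\mathcal{YD}(\VG)\longrightarrow{}^{A^*}_{A^*}\mathcal{YD}(\VG)
\]
which is the identity on underlying graded spaces and on morphisms. In particular the bosonization $\Omega(K)\#A^*$ is a Hopf algebra in $\VG$.

\item[(F3)] (Uniqueness of integrals \cite{T}.) In a finite-dimensional Hopf algebra $R$ in $\VG$, the space of left integrals $\{t\mid at=\varepsilon(a)t\text{ for all }a\in R\}$ is $1$-dimensional.
\end{itemize}

\section{Nichols algebras and their average degree}

We first work in $\VG$ and return to $\YD$ in the last subsection. No parity assumption is made in this section.

\subsection{Some basic facts on pre-Nichols algebras}

\begin{definition}
Let $E=(\alpha_1,\dots,\alpha_n)$ be a basis of $\Gamma$. A pre-Nichols algebra on $E$ is a Hopf algebra $R$ in $\VG$ generated as an algebra by nonzero elements $x_1,\dots,x_n$ of degrees $\alpha_1,\dots,\alpha_n$.
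\end{definition}

The degrees of $R$ lie in $\sum_i\N\alpha_i$ and $R_0=\kk$, so the $x_i$ are automatically primitive. Hence $R$ maps onto the Nichols algebra of $\bigoplus_i\kk x_i$, which we denote by $B(E)$. Put
\[
q_i=\chi(\alpha_i,\alpha_i),\qquad r_{ij}=\chi(\alpha_i,\alpha_j)\chi(\alpha_j,\alpha_i).
\]

\begin{lemma}\label{prim}
Let $R$ be a finite-dimensional Hopf algebra in $\VG$.
\begin{itemize}
\item[(1)] If $x\ne0$ is primitive of degree $\alpha\neq0$, then $q=\chi(\alpha,\alpha)$ has finite order $N\ge2$, and $x^N=0\ne x^{N-1}$.
\item[(2)] If $R$ is a pre-Nichols algebra and $W$ is a graded subspace of primitive elements, then $B(W)$ is finite-dimensional.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The powers of $x$ have distinct degrees, so there is a least $N\geq2$ with $x^N=0$. Expanding $\Delta(x^N)=0$ gives $\binom Nk_q=0$ for $0<k<N$. The case $k=1$ shows that $q$ has order $l\geq2$ dividing $N$. Since $\binom Nl_q=N/l\neq0$ in characteristic zero, we must have $l=N$.

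(2) The graded Hopf algebra associated to the coradical filtration of $R$ has all its primitive elements in degree one. Its subalgebra generated by $W$ is therefore $B(W)$.
\end{proof}

Suppose that $R$ is a finite-dimensional pre-Nichols algebra on $E$, and let $N_i\ge2$ be the order of $q_i$. For $j\neq i$ define $m_{ij}\in\{0,\dots,N_i-1\}$ by $q_i^{m_{ij}}r_{ij}=1$ if $r_{ij}$ is a power of $q_i$, and by $m_{ij}=N_i-1$ otherwise. Thus $m_{ij}=0$ if and only if $r_{ij}=1$. We call $i$ a \emph{Cartan vertex} if every $r_{ij}$ is a power of $q_i$.

Write $(\ad x_i)(u)=x_iu-\chi(\alpha_i,\deg u)ux_i$. Fix $j\ne i$ and put $u_k=(\ad x_i)^k(x_j)$. Induction on $k$, with the two $q$-Pascal rules, gives the familiar formula
\begin{equation}\label{coprod}
\Delta(u_k)=u_k\otimes1+\sum_{l=0}^k\binom kl_{q_i}\prod_{s=l}^{k-1}(1-q_i^sr_{ij})\;x_i^{k-l}\otimes u_l.
\end{equation}
The \emph{Serre relation} for $(i,j)$ is the equation $u_{m_{ij}+1}=0$. If $m_{ij}=N_i-1$, it holds in $R$ because $(\ad x_i)^{N_i}=\ad(x_i^{N_i})=0$. Otherwise $q_i^{m_{ij}}r_{ij}=1$, and $u_{m_{ij}+1}$ is primitive by \eqref{coprod}. In particular all Serre relations hold in $B(E)$.

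\subsection{Reflections}
Define a new basis $s_iE=(\alpha'_1,\dots,\alpha_n')$ by $\alpha'_i=-\alpha_i$ and $\alpha'_j=\alpha_j+m_{ij}\alpha_i$ for $j\ne i$. We mark its invariants with a prime. For $j\neq i$ and $m=m_{ij}$ we have
\begin{equation}\label{newlabels}
q_i'=q_i,\qquad r'_{ij}=r_{ij}^{-1}q_i^{-2m},\qquad q'_j=q_j\,r_{ij}^m\,q_i^{m^2}.
\end{equation}
If $r_{ij}$ is a power of $q_i$, then $r'_{ij}=r_{ij}$. If it is not, then neither is $r'_{ij}$. In both cases $m'_{ij}=m_{ij}$, so $s_is_iE=E$.

\begin{proposition}\label{reflect}
Let $R$ be a finite-dimensional pre-Nichols algebra on $E$ which satisfies the Serre relations. For each $i$ there is a pre-Nichols algebra $R'$ on $s_iE$ with
\[
\ch R=e^{(N_i-1)\alpha_i}\ch R'.
\]
If $R=B(E)$, then $R'=B(s_iE)$.
\end{proposition}

\begin{proof}
Apply (F2) to $A=\kk[x_i]$ and to the projection which kills the $x_j$ with $j\ne i$. Put $R'=\Omega(K)\#A^*$. The dual $A^*$ is $1$-dimensional in each of the degrees $0,-\alpha_i,\dots,-(N_i-1)\alpha_i$, and this gives the formula for the characters. By Lemma \ref{prim}(1), $A^*$ is generated by an element $x_i'$ of degree $-\alpha_i$. We must find the other generators of $R'$.

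For $j\neq i$ let $U_j$ be the span of $u_0,\dots,u_m$, where $m=m_{ij}$. By \eqref{coprod} and the Serre relation, $U_j$ is a Yetter-Drinfeld submodule of $K$. For $k\le m$ the term $x_i^k\otimes u_0$ occurs in \eqref{coprod} with nonzero coefficient. So $u_k\neq 0$, and any graded subcomodule containing $u_k$ contains $u_0$. As $u_0$ generates $U_j$ under the action, $U_j$ is simple.

The subalgebra $K_1\subset K$ generated by all the $U_j$ is stable under $\ad x_i$. Hence $K_1A$ is a subalgebra containing all generators of $R$, and so $K_1=K$. Since $\Omega$ is a monoidal equivalence, the $\Omega(U_j)$ are simple and generate the algebra $\Omega(K)$.

Now consider $x'_j:=u_m\in\Omega(U_j)$, of degree $\alpha_j'$. The degrees $\alpha_j'+k\alpha_i$ with $k>0$ do not occur in $\Omega(U_j)$, so the coaction of $A^*$ sends $x'_j$ to $1\otimes x_j'$. A submodule generated by a subcomodule is a Yetter-Drinfeld submodule. Therefore $A^*\cdot x'_j=\Omega(U_j)$ by simplicity. Thus $x_1',\dots,x_n'$ generate $R'$.

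For $R=B(E)$ we obtain $\dim B(s_iE)\le\dim R'=\dim B(E)$. The same argument applied to $s_iE$ gives the opposite inequality. Hence $R'=B(s_iE)$.
\end{proof}

\subsection{The average degree}
If $B(E)$ is finite-dimensional, define positive rational numbers $\mu_1,\dots,\mu_n$ by
\[
\sum_j\mu_j\alpha_j=\frac1{\dim B(E)}\sum_{\gamma\in\Gamma}\bigl(\dim B(E)_\gamma\bigr)\,\gamma .
\]

\begin{lemma}\label{mean}
Let $\mu_1',\dots,\mu_n'$ be the corresponding numbers for $s_iE$. Then $\mu'_j=\mu_j$ for $j\neq i$, and
\[
\mu_i+\mu_i'=N_i-1+\sum_{j\ne i}m_{ij}\mu_j.
\]
Consequently, if $\mu_i'\le\mu_i$, then
\begin{equation}\label{ineq}
2\mu_i>\sum_{j\neq i}m_{ij}\mu_j.
\end{equation}
This inequality holds at every Cartan vertex.
\end{lemma}

\begin{proof}
By Proposition \ref{reflect}, $\sum_j\mu_j\alpha_j=(N_i-1)\alpha_i+\sum_j\mu'_j\alpha'_j$. Comparing coefficients in the basis $E$ gives the equalities, and \eqref{ineq} follows since $N_i\geq2$.

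Let $i$ be a Cartan vertex. The automorphism $s$ of $\Gamma$ taking $E$ to $s_iE$ has the form $s\gamma=\gamma+c(\gamma)\alpha_i$ with $c$ linear. Checking on $E$, we find $\chi(\gamma,\alpha_i)\chi(\alpha_i,\gamma)=q_i^{-c(\gamma)}$. Therefore
\begin{equation}\label{isometry}
\chi(s\gamma,s\gamma)=\chi(\gamma,\gamma)\,q_i^{-c(\gamma)^2}q_i^{c(\gamma)^2}=\chi(\gamma,\gamma).
\end{equation}
By (F1), $\dim B(s_iE)_{s\gamma}=\dim B(E)_\gamma$ for all $\gamma$. Hence $\mu_i'=\mu_i$.
\end{proof}

\subsection{Nichols algebras of twisted Yetter-Drinfeld modules}
For a diagonal module the associator can be removed without writing it down.

\begin{lemma}\label{untwist}
Let $V=L_1\oplus\dots\oplus L_n\in\YD$, where $L_i$ is $1$-dimensional of degree $g_i$ with quasi-character $\chi_i$. Let $E$ be the standard basis of $\Gamma$ and set $\chi(\alpha_i,\alpha_j)=\chi_j(g_i)$. Then $\dim B(V)=\dim B(E)$. For every finite-dimensional pre-Nichols algebra $R$ of $V$ there is a pre-Nichols algebra on $E$ of the same dimension.
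\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$ put $L_\gamma=L_1^{\otimes\gamma_1}\otimes\dots\otimes L_n^{\otimes\gamma_n}$. Let $\mathcal D$ be the category of $\Gamma$-graded objects $X$ of $\YD$ in which each $X_\gamma$ is a sum of copies of $L_\gamma$, with degree-preserving morphisms. It is a braided category of the kind considered in (F1). Its quadratic form is $\chi(\gamma,\gamma)$, because the braiding of $L_i$ with itself is $q_i$ and the double braiding of $L_i$ with $L_j$ is $r_{ij}$. So $\mathcal D\simeq\VG$. This equivalence preserves dimensions and quantum symmetrizers, which proves the first claim.

The algebra $R$ need not be $\Gamma$-graded, so we degenerate it. Order $\N^n$ by total degree and then lexicographically, and let $F_\gamma R$ be the image of $\bigoplus_{\beta\le\gamma}T(V)_\beta$. The order is compatible with addition and $T(V)$ is a $\Gamma$-graded Hopf algebra. Hence this is a Hopf algebra filtration by subobjects. The associated graded Hopf algebra is a pre-Nichols algebra of $V$ in $\mathcal D$ of dimension $\dim R$. Its image in $\VG$ is the required algebra.
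\end{proof}

Let $V\in\YD$ be simple, so that $V=V_g$ for some $g$. Since $\widetilde\Phi_g(g,h)=\Phi(g,h,g)=\widetilde\Phi_g(h,g)$ for all $h$, Schur's lemma shows that $g$ acts on $V$ by a scalar $\lambda$. We can now prove the first main result of \cite{HYZ}.

\begin{proposition}\label{simple}
Let $V$ be simple of dimension $d\geq2$. Then $B(V)$ is finite-dimensional if and only if either $\lambda=-1$, or $d=2$ and $\lambda$ has order $3$.
\end{proposition}

\begin{proof}
The quantum symmetrizers of $V$ do not change when $G$ is replaced by $\langle g\rangle$, and over this subgroup $V$ is diagonal. By Lemma \ref{untwist} we may replace $B(V)$ by $B(E)$, where $n=d$ and $\chi(\alpha_i,\alpha_j)=\lambda$ for all $i,j$.

Suppose that $B(E)$ is finite-dimensional, and let $N\ge2$ be the order of $\lambda$. All vertices are Cartan vertices and $m_{ij}=N-2$. Summing \eqref{ineq} over $i$ gives $2>(d-1)(N-2)$. So $N=2$, or $N=3$ and $d=2$.

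Conversely, if $\lambda=-1$, then $B(E)$ is an exterior algebra. Let $d=2$ and let $\lambda$ have order $3$. Put $z=x_1x_2-\lambda x_2x_1$. The elements $x_1^3$, $x_2^3$, $(\ad x_1)^2(x_2)$ and $(\ad x_2)^2(x_1)$ are primitive, hence zero. The last two relations read $x_1z=\lambda^2zx_1$ and $zx_2=\lambda^2x_2z$. So the monomials $x_2^az^bx_1^c$ span $B(E)$. By \eqref{coprod}, the component of $\Delta(z^3)$ in $B(E)\otimes B(E)[1]$ is
\[
(1-\lambda^2)\sum_{b=0}^2\lambda^{2b}z^{2-b}x_1z^b\otimes x_2
=(1-\lambda^2)(1+\lambda^4+\lambda^8)\,z^2x_1\otimes x_2=0.
\]
Hence $z^3=0$ and $\dim B(E)\le27$.
\end{proof}

\section{Generation and classification in odd order}

A tensor category is \emph{tensor generated} by a class of objects if every object is a subquotient of a finite direct sum of tensor products of objects in the class. The goal of this section is the following theorem of \cite{HYZ}, together with the classification that accompanies it.

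\begin{theorem}\label{main}
If the simple objects of a pointed finite tensor category $\mathcal C$ form an abelian group of odd order, then the objects of length $2$ tensor generate $\mathcal C$.
\end{theorem}

\subsection{Some preparations}
In this subsection all values of $\chi$ are assumed to be roots of unity of odd order. In particular every $N_i$ is odd.

\begin{lemma}\label{ranktwo}
If $B(E)$ is finite-dimensional, then $m_{ij}m_{ji}\le3$ for all $i\ne j$. In particular,
\begin{equation}\label{rule}
m_{ij}\geq2\quad\Longrightarrow\quad m_{ij}\le3\ \text{ and }\ q_jr_{ij}=1.
\end{equation}
\end{lemma}

\begin{proof}
The bound implies \eqref{rule}. Indeed, $m_{ij}\ge2$ gives $r_{ij}\ne1$, so that $m_{ji}=1<N_j-1$.

To prove the bound we may assume $n=2$. For every basis obtained from $E$ by reflections, the Nichols algebra has the same dimension $D$. Its top degree is less than $D$, so $D(\mu_1+\mu_2)$ is an integer less than $D^2$. Choose such a basis with $\mu_1+\mu_2$ maximal. There Lemma \ref{mean} gives $2\mu_1>m_{12}\mu_2$ and $2\mu_2>m_{21}\mu_1$, whence $m_{12}m_{21}\le3$.

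Since reflections are involutions, it remains to see that the bound survives a reflection, say $s_1$. If $1$ is a Cartan vertex, then $q_1,q_2,r_{12}$ are unchanged by \eqref{isometry}. Otherwise $m_{12}=N_1-1$ is even and positive, so the bound forces $m_{12}=2$ and $q_2r_{12}=1$. By \eqref{newlabels},
\[
q_2'r_{12}'=(q_2r_{12}^2q_1^4)(r_{12}^{-1}q_1^{-4})=1.
\]
Thus $m'_{21}\le1$, while $m'_{12}=2$.
\end{proof}

\begin{proposition}\label{serre}
Every finite-dimensional pre-Nichols algebra on $E$ satisfies the Serre relations.
\end{proposition}

\begin{proof}
Suppose that $y=(\ad x_i)^{m+1}(x_j)\neq0$, where $m=m_{ij}$. Write $q=q_i$ and $N=N_i$. As noted after \eqref{coprod}, we then have $m\le N-2$ and $r_{ij}=q^{-m}$, and $y$ is primitive. By Lemma \ref{prim}(2), the span of $x_i,x_j,y$ has a finite-dimensional Nichols algebra. Number these generators $1,2,3$, and regard this algebra as the Nichols algebra on the standard basis of $\Z^3$, with $\chi$ pulled back along their degrees. For the rest of the proof all invariants refer to it.

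Since $y$ has degree $(m+1)\alpha_i+\alpha_j$, we find
\[
q_1=q,\quad q_3=q^{m+1}q_2,\quad r_{12}=q^{-m},\quad r_{13}=q^{m+2},\quad r_{23}=q^{-m(m+1)}q_2^2.
\]
Hence $m_{12}=m$ and $m_{13}=N-2-m$, and the relations can be written as
\begin{equation}\label{system}
\begin{gathered}
r_{12}=q^{-m_{12}},\qquad r_{13}=q^{-m_{13}},\qquad m_{12}+m_{13}=N-2,\\
q_3=q^{m_{12}+1}q_2,\qquad r_{23}=q^{(m_{12}+1)(m_{13}+1)}q_2q_3.
\end{gathered}
\end{equation}
As $q^N=1$, the system \eqref{system} is symmetric in the indices $2$ and $3$. Since $N-2$ is odd, we may assume that $m_{12}$ is even and $m_{13}$ is odd. By \eqref{rule}, $m_{12}\in\{0,2\}$ and $m_{13}\in\{1,3\}$.

\emph{Case $m_{12}=2$.} By \eqref{rule} we have $q_2=q^2$, so $q_3=q^5$. If $m_{13}=1$, then $N=5$ and $q_3=1$, contrary to Lemma \ref{prim}(1). If $m_{13}=3$, then \eqref{rule} gives $1=q_3r_{13}=q^2$, which is also impossible.

\emph{Case $m_{12}=0$.} Now \eqref{system} gives
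\[
r_{12}=1,\qquad q_3=q_1q_2,\qquad r_{13}=q_1^2,\qquad r_{23}=q_2^2.
\]
These relations are symmetric in $1$ and $2$, and $m_{k3}=N_k-2$ for $k=1,2$. If $N_1>3$, then \eqref{rule} gives $N_1=5$ and $q_1^3q_2=1$. Then $N_2=5$, so likewise $q_1q_2^3=1$. This yields $q_1^8=1$, a contradiction. Hence $N_1=3$, and by symmetry $N_2=3$. Since $q_3\ne1$, we get $q_1=q_2=q$ and $q_3=r_{13}=r_{23}=q^2$. All three vertices are Cartan vertices, with $m_{13}=m_{23}=1$ and $m_{31}=m_{32}=2$. So \eqref{ineq} gives
\[
2\mu_1>\mu_3,\qquad 2\mu_2>\mu_3,\qquad 2\mu_3>2\mu_1+2\mu_2.
\]
The sum of the first two inequalities contradicts the third.
\end{proof}

\begin{proposition}\label{diag}
Every finite-dimensional pre-Nichols algebra $R$ on $E$ equals $B(E)$.
\end{proposition}

\begin{proof}
By Propositions \ref{serre} and \ref{reflect}, both $R$ and $B(E)$ can be reflected along any sequence of vertices. Each sequence produces a basis $E'=(\alpha_1',\dots,\alpha_n')$, a pre-Nichols algebra $R'$ on $E'$, and an element $\beta\in\Gamma$ such that
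\[
\ch R=e^\beta\ch R',\qquad \ch B(E)=e^\beta\ch B(E').
\]
In particular $\beta$ is one of the finitely many degrees of $B(E)$.

Let $h\colon\Gamma\to\Z$ be the total degree, so that $h(\alpha_i)=1$ for all $i$. Choose a sequence for which $d=h(\beta)$ is maximal. One more reflection at $i$ replaces $\beta$ by $\beta+(N_i'-1)\alpha_i'$, so $h(\alpha_i')\le0$ for every $i$. Hence $h\le0$ on all degrees of $R'$. It follows that $R$ vanishes in total degrees greater than $d$, whereas $B(E)[d]\neq0$.

Let $I$ be the kernel of $R\to B(E)$. The elements of $R[d]$ are left integrals, and they do not all lie in $I$. By (F3), $I$ contains no nonzero left integral. But the top component of a nonzero graded ideal is killed by every $x_i$, and so consists of left integrals. Therefore $I=0$.
\end{proof}

\subsection{A proof of Theorem \ref{main}}

\begin{theorem}\label{braided}
Let $|G|$ be odd, and let $R$ be a finite-dimensional connected coradically graded Hopf algebra in $\YD$. Then $R[1]$ is diagonal and $R=B(R[1])$.
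\end{theorem}

\begin{proof}
The group $H^3(G,\kk^*)$ is killed by $|G|$, and $\kk^*$ is divisible. So we may replace $\Phi$ by a cohomologous cocycle whose values are $|G|$-th roots of unity. Every simple object of $\YD$ is then an irreducible representation of a central extension of $G$ of order $|G|^2$. Its dimension is therefore odd, and the elements of $G$ act on it by operators of odd order. By Proposition \ref{simple}, a simple object with finite-dimensional Nichols algebra is $1$-dimensional.

Duality exchanges primitive and indecomposable elements. Hence $R^*$ is a finite-dimensional pre-Nichols algebra of $V=R[1]^*$. In particular $B(V)$ is finite-dimensional. By the first paragraph $V$ is diagonal, and the bicharacter of Lemma \ref{untwist} has values of odd order. That lemma and Proposition \ref{diag} give
\[
\dim R^*=\dim B(E)=\dim B(V).
\]
So $R^*=B(V)$ has all its primitive elements in degree one. Dually, $R$ is generated by the diagonal object $R[1]$, and thus $R=B(R[1])$.
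\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\mathcal C\simeq\comod(M)$ as in Subsection \ref{ss:yd}. By \eqref{boson} and Theorem \ref{braided}, the component of $\gr M$ of degree $d\geq 2$ is the product of its components of degrees $d-1$ and $1$. As $1\in M_1$, this gives $M_d=M_{d-1}M_1$. Multiplication is a coalgebra map, so $M_{d-1}\otimes M_1\to M_d$ is a surjection of comodules. Hence the regular comodule $M$ is a quotient of a tensor power of $M_1$.

By the Taft--Wilson theorem \cite[Theorem 5.4.1]{Mo}, $M_1$ is spanned by grouplike and skew-primitive elements. It is therefore a sum of subcomodules of length at most $2$, and so a quotient of a direct sum of comodules of length $2$. Finally, every finite-dimensional comodule embeds in a finite direct sum of copies of $M$.
\end{proof}

\subsection{The classification results}
Let $\chi_1,\dots,\chi_n$ be quasi-characters associated to $\widetilde\Phi_{g_1},\dots,\widetilde\Phi_{g_n}$. Denote by $V(\chi_1,\dots,\chi_n)$ the corresponding diagonal object, and let $\chi$ and $E$ be as in Lemma \ref{untwist}. In the terminology of \cite{HYZ}, the series $(\chi_1,\dots,\chi_n)$ is \emph{of finite type} if the $q_i$ and $r_{ij}$ are the labels of an arithmetic root system in which $\chi(\alpha,\alpha)$ is a root of unity different from $1$ for every root $\alpha$. This says that the PBW basis of $B(E)$ has finitely many generators, all of finite height \cite{K,H1}. In other words, it says that $\dim B(E)<\infty$. Root systems enter only through this translation of terminology.

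\begin{theorem}
Let $|G|$ be odd.
\begin{itemize}
\item[(1)] For every series of quasi-characters of finite type, the Nichols algebra $B(V(\chi_1,\dots,\chi_n))$ is finite-dimensional.
\item[(2)] Every finite-dimensional coradically graded pointed coquasi-Hopf algebra with coradical $(\kk G,\Phi)$ is isomorphic to $B(V(\chi_1,\dots,\chi_n))\#\kk G$ for some series of finite type. Hence every coradically graded pointed finite tensor category with group $G$ and associator $\Phi$ is equivalent to
\[
\comod\bigl(B(V(\chi_1,\dots,\chi_n))\#\kk G\bigr)
\]
for such a series.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{untwist}, a series is of finite type if and only if $B(V(\chi_1,\dots,\chi_n))$ is finite-dimensional. This proves (1). Together with \eqref{boson} and Theorem \ref{braided}, it proves (2).
\end{proof}

\section{Further remarks}

Odd order was used in three places: to exclude the two cases of Proposition \ref{simple}, to carry the bound of Lemma \ref{ranktwo} through a reflection, and in the proof of Proposition \ref{serre}. The proof of Proposition \ref{diag} depends on it only through the Serre relations.

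We make no claim for groups of even order, where the generation theorem is proved in \cite{HLYY2}. Lemma \ref{ranktwo} fails for labels of even order. For example, let $\zeta$ be a primitive $12$th root of unity and take $q_1=\zeta^4$, $q_2=\zeta^8$, $r_{12}=\zeta^9$. Then $m_{12}=m_{21}=2$, although the Nichols algebra is finite-dimensional by \cite[Table 1]{H2}. The results of Section 3 remain valid in that setting, but the Serre relations require a different argument.

\begin{thebibliography}{99}

\bibitem{AS1} N. Andruskiewitsch and H.-J. Schneider, \emph{Finite quantum groups and Cartan matrices}, Adv. Math. 154 (2000), 1--45.

\bibitem{AS2} N. Andruskiewitsch and H.-J. Schneider, \emph{Pointed Hopf algebras}, in: New directions in Hopf algebras, MSRI Publ. 43, Cambridge Univ. Press, 2002, 1--68.

\bibitem{AS3} N. Andruskiewitsch and H.-J. Schneider, \emph{On the classification of finite-dimensional pointed Hopf algebras}, Ann. of Math. 171 (2010), 375--417.

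\bibitem{A} I. Angiono, \emph{On Nichols algebras of diagonal type}, J. Reine Angew. Math. 683 (2013), 189--251.

\bibitem{AP} A. Ardizzoni and A. Pavarin, \emph{Bosonization for dual quasi-bialgebras and preantipode}, J. Algebra 390 (2013), 126--159.

\bibitem{BLS} A. Barvels, S. Lentner and C. Schweigert, \emph{Partially dualized Hopf algebras have equivalent Yetter-Drinfel'd modules}, J. Algebra 430 (2015), 303--342.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004), 627--654.

\bibitem{H1} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. 164 (2006), 175--188.

\bibitem{H2} I. Heckenberger, \emph{Classification of arithmetic root systems}, Adv. Math. 220 (2009), 59--124.

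\bibitem{HS1} I. Heckenberger and H.-J. Schneider, \emph{Yetter-Drinfeld modules over bosonizations of dually paired Hopf algebras}, Adv. Math. 244 (2013), 354--394.

\bibitem{HS2} I. Heckenberger and H.-J. Schneider, \emph{Hopf algebras and root systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.

\bibitem{HV} I. Heckenberger and L. Vendramin, \emph{A classification of Nichols algebras of semisimple Yetter-Drinfeld modules over non-abelian groups}, J. Eur. Math. Soc. 19 (2017), 299--356.

\bibitem{HLYY} H.-L. Huang, G. Liu, Y. Yang and Y. Ye, \emph{Finite quasi-quantum groups of diagonal type}, J. Reine Angew. Math. 759 (2020), 201--243.

\bibitem{HLYY2} H.-L. Huang, G. Liu, Y. Yang and Y. Ye, \emph{On the classification of finite quasi-quantum groups over abelian groups}, arXiv:2403.04455.

\bibitem{HY} H.-L. Huang and Y. Yang, \emph{Quasi-quantum linear spaces}, J. Noncommut. Geom. 9 (2015), 1227--1259.

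\bibitem{HYZ} H.-L. Huang, Y. Yang and Y. Zhang, \emph{On nondiagonal finite quasi-quantum groups over finite abelian groups}, arXiv:1710.07917.

\bibitem{JS} A. Joyal and R. Street, \emph{Braided tensor categories}, Adv. Math. 102 (1993), 20--78.

\bibitem{K} V. Kharchenko, \emph{A quantum analog of the Poincar\'e-Birkhoff-Witt theorem}, Algebra and Logic 38 (1999), 259--276.

\bibitem{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc., 1993.

\bibitem{T} M. Takeuchi, \emph{Finite Hopf algebras in braided tensor categories}, J. Pure Appl. Algebra 138 (1999), 59--82.

\end{thebibliography}

\end{document}
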